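\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\dS}{\delta^{\mathrm S}}
\newcommand{\dN}{\delta^{\mathrm N}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Densities in prime number races with any number of contestants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\dots,a_r$ be distinct reduced residues modulo $q$, where $2\le r\le\phi(q)$. Under GRH and LI, we evaluate the logarithmic density of the set of $x$ with $\pi(x;q,a_1)>\cdots>\pi(x;q,a_r)$ up to a factor $\exp(O(r^2/\phi(q)\log q))$. We deduce that the densities of all $r$-way races are asymptotic to the corresponding normal ordering probabilities if and only if $r=o((\phi(q)\log q)^{1/3})$, and throughout that range we give a complete asymptotic series. This extends and sharpens a theorem of Lin and Martin on certain three-way races, and solves a problem that they proposed.
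\end{abstract}

\maketitle

\section{Introduction}

The prime number race among distinct reduced residues $a_1,\dots,a_r$ modulo $q$ concerns the relative sizes of the counts $\pi(x;q,a_j)$ of primes up to $x$ in these classes. The frequency of a given ordering is measured by
\[
\delta=\delta_{q;a_1,\dots,a_r}=\lim_{x\to\infty}\frac1{\log x}\int\limits_{\substack{2\le t\le x\\ \pi(t;q,a_1)>\cdots>\pi(t;q,a_r)}}\frac{dt}t.
\]
Rubinstein and Sarnak \cite{RS} proved that this limit exists and is positive if the following hypotheses hold:
\begin{itemize}
\item GRH: the nontrivial zeros of the Dirichlet $L$-functions modulo $q$ have real part $\frac12$;
\item LI: the nonnegative ordinates of these zeros, listed with multiplicity, are linearly independent over $\mathbb Q$.
\end{itemize}
Throughout the paper, $\sum_\chi$ runs over the nonprincipal characters modulo $q$, and an inner sum $\sum_\gamma$ runs over the $\gamma>0$ with $L(\frac12+i\gamma,\chi)=0$.

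Lin and Martin \cite{LM} studied the three-way races with $a_1^2\equiv a_2^2\equiv a_3^2\pmod q$. For $\{i,j,k\}=\{1,2,3\}$, let $H_i$ be the set of $\chi$ with $\chi(a_j)=\chi(a_k)=-\chi(a_i)$, and put
\begin{equation}\label{Theta}
V_i=32\sum_{\chi\in H_i}\sum_\gamma\frac1{\frac14+\gamma^2},\qquad
\Theta(V_1,V_2,V_3)=\frac1{2\pi}\arctan\frac{\sqrt{V_1V_2+V_1V_3+V_2V_3}}{V_2}.
\end{equation}
Their theorem \cite[Theorem 1.5]{LM} states that $\delta=\Theta+O_\ep(q^{-1/2+\ep})$, and that the error is $O(1/\phi(q)\log q)$ if the $a_i$ are all squares or all nonsquares. The quantity $\Theta$ is an ordering probability for normal random variables. Lin and Martin advocated such probabilities as main terms for races in general, and they proposed the problem of finding formulas that save an arbitrary power of $q$ when $r\ge3$.

In this paper we treat every race, with no restriction on the residues or on their number. We need some notation to state the results.

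\begin{definition}
Put $V=\phi(q)\log q$ and $d=r-1$, and define
\[
\cH=\{x\in\R^r\colon x_1+\cdots+x_r=0\},\qquad \cC=\{x\in\cH\colon x_1>\cdots>x_r\}.
\]
Let $c_q(a)+1$ be the number of square roots of $a$ modulo $q$, and let $\mu$ be the orthogonal projection of $-(c_q(a_1),\dots,c_q(a_r))$ onto $\cH$. For $t\in\cH$, write $\hat t(\chi)=\sum_jt_j\chi(a_j)$.
\end{definition}

\begin{definition}
With $I_0$ the modified Bessel function, define a function $K$ and a positive definite symmetric operator $\Sigma$ on $\cH$ by
\[
K(t)=\sum_\chi\sum_\gamma\log I_0\Bigg(\frac{2|\hat t(\chi)|}{\sqrt{\frac14+\gamma^2}}\Bigg),\qquad
\ip t{\Sigma t}=\sum_\chi\sum_\gamma\frac{2|\hat t(\chi)|^2}{\frac14+\gamma^2}.
\]
Further define
\[
F(x)=\sup_{t\in\cH}\big(\ip tx-K(t)\big),\qquad Q(x)=\tfrac12\ip x{\Sigma^{-1}x},\qquad \omega=\det(2\pi\Sigma)^{-1/2}.
\]
\end{definition}

\begin{definition}
The \emph{saddle-point} and \emph{normal} approximations to $\delta$ are
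\[
\dS=\omega\int_\cC e^{-F(x-\mu)}\,dx\qquad\text{and}\qquad \dN=G(\mu),\quad\text{where }G(m)=\omega\int_\cC e^{-Q(x-m)}\,dx.
\]
\end{definition}

Thus $\dN=\Pr(Y_1>\cdots>Y_r)$ for a normal vector $Y$ having the same means and covariances as the limiting distribution of the race. In $\dS$, the quadratic form $Q$ is replaced by the convex function $F$. Our main theorem is the following.

\begin{theorem}\label{main}
Assume GRH and LI. Uniformly for $q\ge3$, for $2\le r\le\phi(q)$, and for all distinct reduced residues $a_1,\dots,a_r$ modulo $q$,
\[
\delta_{q;a_1,\dots,a_r}=\dS\exp\bigg(O\bigg(\frac{r^2}{\phi(q)\log q}\bigg)\bigg).
\]
The error term is best possible: if $q$ is large, then every set of $r\ge2$ reduced residues has an ordering for which $\log(\delta/\dS)\gg r^2/V$.
\end{theorem}

From this formula we obtain the exact order of the worst error in the normal approximation.

\begin{theorem}\label{normal}
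Assume GRH and LI. There are absolute constants $c,C,r_0>0$ such that every race with $2\le r\le\phi(q)$ satisfies
\[
-Cr\log\Big(1+\frac{r^2}V\Big)\le\log\frac\delta\dN\le C\frac{r^2}V,
\]
while for every $q$ and every $r$ with $r_0\le r\le\phi(q)$, some $r$-way race modulo $q$ satisfies
\[
\log\frac\delta\dN\le-cr\log\Big(1+\frac{r^2}V\Big).
\]
\end{theorem}

\begin{corollary}\label{threshold}
Assume GRH and LI.
\begin{enumerate}
\item[(a)] Let $2\le r=r(q)\le\phi(q)$. Then $\delta\sim\dN$ uniformly over all $r$-way races as $q\to\infty$ if and only if $r=o\big((\phi(q)\log q)^{1/3}\big)$.
\item[(b)] Every race satisfies $\delta=\dN+O(1/\phi(q)\log q)$, with an absolute implied constant. This error term is best possible for each fixed $r\ge r_0$.
\end{enumerate}
\end{corollary}

In the whole range in which $\dN$ is the correct main term, it begins an asymptotic series.

\begin{definition}
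Let $K^{(m)}$ be the homogeneous part of degree $2m$ of the Taylor series of $K$ at $0$. Define polynomials $W_k$ on $\cH$ by $\exp\big(\sum_{m\ge2}s^{m-1}K^{(m)}\big)=\sum_{k\ge0}s^kW_k$. For example,
\[
W_0=1\qquad\text{and}\qquad W_1(t)=-\frac14\sum_\chi\sum_\gamma\frac{|\hat t(\chi)|^4}{(\frac14+\gamma^2)^2}.
\]
\end{definition}

\begin{theorem}\label{series}
Assume GRH and LI. For each integer $J\ge0$, uniformly over all races with $2\le r\le V^{1/3}$,
\[
\delta=\sum_{k=0}^J\big(W_k(\nabla)G\big)(\mu)+O_J\bigg(\dN\Big(\frac{r^3}V\Big)^{J+1}\bigg).
\]
The term of index $k$ is $O_k(\dN(r^3/V)^k)$.
\end{theorem}

For the races considered by Lin and Martin, there is cancellation in the term $k=1$, and we can reduce even the smaller of their two error terms.

\begin{corollary}\label{three}
Assume GRH and LI. If $r=3$ and $a_1^2\equiv a_2^2\equiv a_3^2\pmod q$, then
\[
\delta_{q;a_1,a_2,a_3}=\dN+O\bigg(\frac1{\phi(q)\log^2q}\bigg).
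\]
If the $a_i$ are also all squares or all nonsquares, then $\dN=\Theta(V_1,V_2,V_3)$ and
\[
\delta_{q;a_1,a_2,a_3}=\Theta-256\sum_{i=1}^3\Omega_i\frac{\partial^2\Theta}{\partial V_i^2}+O\Big(\frac1{V^2}\Big),\qquad\text{where }\Omega_i=\sum_{\chi\in H_i}\sum_\gamma\frac1{(\frac14+\gamma^2)^2}.
\]
\end{corollary}

Several earlier results are close to ours. Fiorilli and Martin \cite{FiM} found an asymptotic series for $r=2$, and Lamzouri \cite{La1} found secondary main terms for fixed $r\ge3$. Bailleul and Hayani \cite{BH} proved a normal approximation for races in number fields; for a fixed number of arbitrary residues modulo $q$, its error is $O_r(V^{-1/2})$. When $r$ grows, Harper and Lamzouri \cite{HL}, improving on \cite{La2}, showed that $\delta\sim1/r!$ for $r=o(\log q/(\log\log q)^4)$, using a normal approximation with an absolute error. Ford, Harper, and Lamzouri \cite{FHL} introduced a normal approximation with a relative error, valid for $r$ up to a small power of $q$, and applied it for $r\ll\phi(q)^{1/50}$.

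The saddle-point approximation of densities goes back to Daniels \cite{Da}, and Lamzouri \cite{La3} used the saddle-point method for the tails of a single contestant. For sums of $n$ vectors in growing dimension $d$ it has been studied by Tang and Reid \cite{TR} and by Katsevich \cite{Ka}, who obtains a relative error of order $d^2/n$. The analogue of $d^2/n$ here is $r^2/V$, which we must allow to be large, and so we prove upper and lower bounds separately. The upper bound applies the Brascamp--Lieb inequality to a characteristic function, an idea of Ball \cite{Ba} that was also used by Barvinok and Rudelson \cite{BR}. The lower bound tilts the random variables one at a time, in the manner of the relative entropy method for large deviations \cite{DE}. Theorem~\ref{series} is an expansion of Edgeworth type.

Section~\ref{background} recalls the random model for the race, and Section~\ref{bessel} contains estimates for a single zero and a single character. We bound the density function of the model from above in Section~\ref{upper} and from below in Section~\ref{lower}. Theorem~\ref{main} is proved in Section~\ref{mainproof}, Theorem~\ref{normal} and Corollary~\ref{threshold} in Section~\ref{comparison}, and Theorem~\ref{series} and Corollary~\ref{three} in Section~\ref{seriesproof}. Section~\ref{discussion} comments on the scope of the results.

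\section{Background information}\label{background}

From now on we assume GRH and LI. We also assume that $q$ exceeds a large absolute constant; the finitely many other races have $\delta>0$ and affect only the implied constants. The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Inequalities between symmetric operators refer to their quadratic forms, and a scalar stands for that multiple of the identity.

We identify $\C$ with the Euclidean plane $\R^2$. Let $v_\chi\colon\R^2\to\cH$ be the linear map whose transpose is $v_\chi\tp t=\hat t(\chi)$. Since $\hat t(\chi_0)=0$ for $t\in\cH$, orthogonality of characters gives the first of the relations
\begin{equation}\label{orth}
\sum_\chi|\hat t(\chi)|^2=\phi(q)|t|^2,\qquad |\hat t(\chi)|^2\le r|t|^2,\qquad \tr(v_\chi v_\chi\tp)\le r,
\end{equation}
and the other two follow from $|\chi(a_j)|=1$.

\begin{definition}
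Put $\alpha_\gamma=\sqrt{2/(\frac14+\gamma^2)}$. Let the $\zeta_\gamma$ be independent and uniformly distributed on the circle of radius $\sqrt2$ about the origin, and define
\[
X=\sum_\chi\sum_\gamma\alpha_\gamma v_\chi\zeta_\gamma,\qquad M(z)=\E e^{\ip zX}.
\]
For complex vectors $z$, the inner product is extended bilinearly.
\end{definition}

By \cite{RS} (see also \cite[Section 2]{LM}), the vector with entries $(\phi(q)\pi(x;q,a_j)-\pi(x))(\log x)/\sqrt x$ has a limiting logarithmic distribution, whose projection onto $\cH$ is the law of $\mu+X$, and
\begin{equation}\label{model}
\delta=\Pr(\mu+X\in\cC).
\end{equation}
The covariance of $X$ is $\Sigma$, and $M(t)=e^{K(t)}$ for $t\in\cH$.

Let $q^*$ be the conductor of $\chi$. For $T\ge4$, the number of zeros of $L(s,\chi)$ with $0<\gamma\le T$ is $\frac T{2\pi}\log\frac{q^*T}{2\pi e}+O(\log q^*T)$; see \cite[Corollary 14.7]{MV}. Write $\ell_\chi(T)=\log(q^*(T+1))$. It follows that, for a suitable absolute constant $C_1$ and all $T\ge0$,
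\begin{equation}\label{zeros}
\#\{\gamma\colon T<\gamma\le C_1(T+1)\}\asymp(T+1)\ell_\chi(T),\qquad
b_\chi(T):=\sum_{\gamma>T}\alpha_\gamma^2\asymp\frac{\ell_\chi(T)}{T+1}.
\end{equation}

When $r$ is very large, characters of small conductor can produce small eigenvalues of $\Sigma$. We compensate by enlarging their weights.

\begin{definition}
If $r\le q^{2/3}$, let $\cE=\emptyset$ and $V'=V$. Otherwise let $\cE$ be the set of nonprincipal characters with $q^*\le q^{1/10}$, and let $V'=\phi(q)$. Define
\[
\beta_\chi(T)=\begin{cases}b_\chi(T)+(\log q)/(T+1),&\text{if $\chi\in\cE$ and $T<q$},\\ b_\chi(T),&\text{otherwise},\end{cases}
\]
and put $\Sigma(T)=\sum_\chi b_\chi(T)v_\chi v_\chi\tp$ and $S(T)=\sum_\chi\beta_\chi(T)v_\chi v_\chi\tp$. Here and later we omit the parameter $T$ when it equals $0$.
\end{definition}

\begin{lemma}\label{cov}
We have $\Sigma(T)\le S(T)\asymp\phi(q)\log(q(T+1))/(T+1)$. Moreover $V'\ll\Sigma\ll V$ and $\omega=V^{-d/2}e^{O(r)}$.
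\end{lemma}

\begin{proof}
The upper bounds for the operators, and the bound $\Sigma\gg\phi(q)$, follow from \eqref{orth} and \eqref{zeros}. If $r>q^{2/3}$, then every $\beta_\chi(T)$ has order $\log(q(T+1))/(T+1)$, which gives the lower bound for $S(T)$. If $r\le q^{2/3}$, the same holds for the characters with $q^*>q^{1/10}$. The others number at most $q^{1/5}$, so they contribute at most $q^{1/5}r|t|^2\le\frac12\phi(q)|t|^2$ to the sum in \eqref{orth}, and the lower bound follows again; in this case $\Sigma=S$. Finally, $S-\Sigma$ has rank at most $2\#\cE$, so all but $2\#\cE$ eigenvalues of $\Sigma$ have order $V$. The rest are $\gg V/\log q$, and $\#\cE\log\log q\ll r$.
\end{proof}

\section{Bessel functions and tilted distributions}\label{bessel}

We begin with the random variable attached to one zero.

\begin{definition}
Let $\nu_0$ be the law of $\zeta_\gamma$. For $w\in\R^2$, put $\psi(w)=\log I_0(\sqrt2|w|)$, and let $\nu_w$ be the probability measure $e^{\ip w\zeta-\psi(w)}\,d\nu_0(\zeta)$. Its mean is $\nabla\psi(w)$ and its covariance is $\nabla^2\psi(w)$. We write $\Phi_w$ for its characteristic function and set $h(w)=\ip w{\nabla\psi(w)}-\psi(w)$.
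\end{definition}

\begin{lemma}\label{circle}
There are absolute constants $\kappa,C_0>0$ such that, with $\lambda(w)=(1+C_0|w|^2)^{-1}$,
\begin{enumerate}
\item[(a)] $|\Phi_w(u)|^2\le(1+\lambda(w)|u|^2/\kappa)^{-\kappa}$;
\item[(b)] $\lambda(w)\le\nabla^2\psi(w)\le1$;
\item[(c)] $\log(1+|w|^2)\ll h(w)\le\frac12|w|^2$;
\item[(d)] $\frac12|w|^2-\psi(w)\gg|w|^4/(1+|w|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a function of the angle, the density of $\nu_w$ is unimodal. Since $I_0(s)\gg e^s/\sqrt{1+s}$, its maximum and total variation are $\ll(1+|w|)^{1/2}$. By van der Corput's lemma, the integral of $e^{is\cos\theta}$ over any arc is $\ll s^{-1/2}$. Integration by parts therefore gives $|\Phi_w(u)|^2\le U/(2|u|)$ with $U=C(1+|w|)$.

If $\zeta,\zeta'$ are independent with law $\nu_w$, then $|\Phi_w(u)|^2=\E\cos\ip u{\zeta-\zeta'}$, and hence $1-|\Phi_w(2u)|^2\le4(1-|\Phi_w(u)|^2)$. For $0<|u|<U$, we double $u$ until its length lies in $[U,2U)$ and find that $1-|\Phi_w(u)|^2\ge|u|^2/8U^2$. Together these bounds show that, for all $u$,
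\begin{equation}\label{crude}
-\log|\Phi_w(u)|^2\ge\tfrac18\log(1+|u|^2/U^2).
\end{equation}
As $\kappa\log(1+y/\kappa)$ increases with $\kappa$, this proves (a) for $|w|\ge1$, provided that $C_0$ is large and $\kappa\le\frac18$.

Suppose that $|w|\le1$. The matrix $\nabla^2\psi(w)^{-1}$ is smooth and even in $w$ and is the identity at $0$, so we may fix $C_0$ so large that also $\nabla^2\psi(w)\ge\lambda(w)$ in this range. Put $y=\lambda(w)|u|^2\asymp|u|^2$. The Taylor bound for the cosine gives $-\log|\Phi_w(u)|^2\ge y-Cy^2$, whereas
\[
\kappa\log(1+y/\kappa)\le y-\frac{y^2}{2(\kappa+y)}.
\]
This proves (a) when $y,\kappa\le1/4C$. For larger $y$, the right-hand side of \eqref{crude} is $\gg\log(2+y)$, and so it exceeds $\kappa\log(1+y/\kappa)$ if $\kappa$ is small enough.

The lower bound in (b) follows from (a) on letting $u\to0$. The product formula for $I_0$ gives $\psi(w)=\sum_k\log(1+\ep_k|w|^2)$ with $\ep_k>0$ and $\sum_k\ep_k=\frac12$. The $k$th term has Hessian at most $2\ep_k$, which completes (b). It is also at most $\ep_k|w|^2$, and the deficit in the first term alone gives (d). Finally (c) follows from (b), since $h(w)=\int_0^1s\ip w{\nabla^2\psi(sw)w}\,ds$.
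\end{proof}

Next we combine the zeros of one $L$-function.

\begin{definition}
For $T\ge0$ and $w,y\in\R^2$, put
\[
K_{\chi,T}(w)=\sum_{\gamma>T}\psi(\alpha_\gamma w),\qquad F_{\chi,T}(y)=\sup_w\big(\ip wy-K_{\chi,T}(w)\big).
\]
\end{definition}

The function $K_{\chi,T}$ is smooth with positive definite Hessian, and it grows faster than linearly because $\sum\alpha_\gamma$ diverges. Its gradient is therefore a diffeomorphism of $\R^2$, and at $y=\nabla K_{\chi,T}(w)$ we have
\begin{equation}\label{legendre}
F_{\chi,T}(y)=\sum_{\gamma>T}h(\alpha_\gamma w),\qquad \nabla^2F_{\chi,T}(y)=\nabla^2K_{\chi,T}(w)^{-1}.
\end{equation}
Likewise $\nabla K$ is a diffeomorphism of $\cH$. Since $K(t)=\sum_\chi K_\chi(\hat t(\chi))$,
\begin{equation}\label{infconv}
F\Big(\sum_\chi v_\chi y_\chi\Big)\le\sum_\chi F_\chi(y_\chi)\qquad(y_\chi\in\R^2).
\end{equation}
Equality holds when $y_\chi=\nabla K_\chi(\hat t(\chi))$ for some $t\in\cH$, and then $\sum_\chi v_\chi y_\chi=\nabla K(t)$.

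\begin{lemma}\label{char}
Let $0\le T\le R$, and write $b=b_\chi(R)$ and $\ell=\ell_\chi(R)$.
\begin{enumerate}
\item[(a)] If $y=\nabla K_{\chi,T}(w)$ and $s=|w|/(R+1)$, then $F_{\chi,T}(y)\gg(R+1)\ell\min\{s,s^2\}$.
\item[(b)] For all $y$ and for $|z|\ll\ell$,
\[
F_{\chi,T}(y+z)\le F_{\chi,T}(y)+\ip{\nabla F_{\chi,T}(y)}z+\frac{|z|^2}{2b}+O\bigg(\frac{|z|^2}{\ell^2}\Big(F_{\chi,T}(y)+\frac{|z|^2}b\Big)\bigg).
\]
\item[(c)] If $0<k\le c(R+1)\ell$ with $c$ small enough, then
\[
\prod_\gamma|\Phi_{\alpha_\gamma w}(\alpha_\gamma u)|^2\le\bigg(1+\frac{b|u|^2}{k(1+8C_0|w|^2)}\bigg)^{-k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define $R'$ by $R'+1=(R+1)\max\{1,s\}$. By \eqref{zeros} there are $\gg(R'+1)\ell$ zeros in $(R',C_1(R'+1)]$, and each satisfies $\alpha_\gamma|w|\asymp\min\{1,s\}$. Part (a) now follows from \eqref{legendre} and Lemma~\ref{circle}(c).

By Lemma~\ref{circle}(b), we have $\nabla^2K_{\chi,T}(w)\ge b/(1+Cs^2)$ if $s\le1$, and $\nabla^2K_{\chi,T}(w)\gg b_\chi(R')\gg\ell/|w|$ if $s>1$. In both cases (a) and \eqref{legendre} give
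\begin{equation}\label{hessian}
\nabla^2F_{\chi,T}(y)\le\frac1b+\frac{CF_{\chi,T}(y)}{\ell^2}.
\end{equation}
Thus $g(\tau)=F_{\chi,T}(y+\tau z)+F_{\chi,T}(y-\tau z)$ satisfies $g'(0)=0$ and $g''\ll|z|^2/b+g$. Gronwall's inequality yields $F_{\chi,T}(y+\tau z)\le g(\tau)\ll F_{\chi,T}(y)+|z|^2/b$ for $0\le\tau\le1$. Inserting this in \eqref{hessian} and applying Taylor's theorem proves (b).

For (c), put $\eta_\gamma=\alpha_\gamma^2|u|^2/(1+8C_0|w|^2)$ and $\eta=\sum_{\gamma>R}\eta_\gamma$. Since $\alpha_\gamma^2\le8$, the factor indexed by $\gamma$ is at most $(1+\eta_\gamma/\kappa)^{-\kappa}$. For $\gamma>R$, the condition on $k$ ensures that $\eta_\gamma/\kappa\le\eta/k$. As $x^{-1}\log(1+x)$ is decreasing, we get $\kappa\log(1+\eta_\gamma/\kappa)\ge(\eta_\gamma/\eta)\,k\log(1+\eta/k)$. Now sum over $\gamma>R$.
\end{proof}

\section{An upper bound for the density function}\label{upper}

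This section and the next establish the following local limit theorem, which holds in every dimension and at every point.

\begin{theorem}\label{local}
The random vector $X$ has a continuous density $p$ on $\cH$, and for all $x\in\cH$,
\[
p(x)=\omega\exp\Big({-}F(x)+O\Big(\frac rV\big(r+F(x)\big)\Big)\Big).
\]
\end{theorem}

We use Ball's form \cite{Ba} of the Brascamp--Lieb inequality: if $e_i$ are unit vectors in $\R^d$ and $\tau_i>0$ satisfy $\sum_i\tau_ie_ie_i\tp=1$, then for nonnegative integrable functions $g_i$,
\begin{equation}\label{BL}
\int_{\R^d}\prod_ig_i(\ip u{e_i})^{\tau_i}\,du\le\prod_i\bigg(\int_\R g_i\bigg)^{\tau_i}.
\end{equation}

\begin{proposition}\label{integral}
If $t\in\cH$ and $x=\nabla K(t)$, then
\[
\frac1{(2\pi)^d}\int_\cH\frac{|M(t+iu)|}{M(t)}\,du\le\omega\exp\Big(C\frac rV\big(r+F(x)\big)\Big).
\]
\end{proposition}

\begin{proof}
Put $w_\chi=\hat t(\chi)$ and $y_\chi=\nabla K_\chi(w_\chi)$, so that $F(x)=\sum_\chi F_\chi(y_\chi)$. The integrand equals $\prod_\chi\prod_\gamma|\Phi_{\alpha_\gamma w_\chi}(\alpha_\gamma\hat u(\chi))|$. Apply Lemma~\ref{char}(c) with $k=c_1\beta_\chi$ for a small constant $c_1$, taking $R=0$ if $\chi\notin\cE$ and $R=q$ if $\chi\in\cE$. We obtain
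\begin{equation}\label{product}
\frac{|M(t+iu)|}{M(t)}\le\prod_\chi\Big(1+\frac{\lambda_\chi|\hat u(\chi)|^2}{c_1}\Big)^{-c_1\beta_\chi/2},\qquad \lambda_\chi=\frac{b_\chi(R)}{\beta_\chi(1+8C_0|w_\chi|^2)}\le1.
\end{equation}
For $\chi\notin\cE$, Lemma~\ref{char}(a) gives $\beta_\chi\log(1/\lambda_\chi)\ll F_\chi(y_\chi)$. For $\chi\in\cE$ we have $\log(1/\lambda_\chi)\ll\log q+|w_\chi|/q$, and the same lemma gives $|w_\chi|\ll1+F_\chi(y_\chi)$. Hence
\begin{equation}\label{lambdasum}
\sum_\chi\beta_\chi\log(1/\lambda_\chi)\ll F(x)+\#\cE\log^2q\ll F(x)+r.
\end{equation}

The operator $\beta_\chi S^{-1/2}v_\chi v_\chi\tp S^{-1/2}$ has rank at most $2$. Write its spectral decomposition as $\sum_i\tau_{\chi,i}e_{\chi,i}e_{\chi,i}\tp$, omitting zero eigenvalues. These operators add up to the identity, so $\sum_{\chi,i}\tau_{\chi,i}=d$. Also $\tau_{\chi,i}\ll\beta_\chi r/V$ by \eqref{orth} and Lemma~\ref{cov}. Substitute $u=S^{-1/2}u'$ and use $(1+a+b)^2\ge(1+2a)(1+2b)$. The product in \eqref{product} is then at most $\prod_{\chi,i}g_{\chi,i}(\ip{u'}{e_{\chi,i}})^{\tau_{\chi,i}}$, where
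\[
g_{\chi,i}(s)=\Big(1+\frac{\lambda_\chi s^2}m\Big)^{-m/2},\qquad m=m_{\chi,i}=\frac{c_1\beta_\chi}{2\tau_{\chi,i}}\gg\frac Vr\ge\log q.
\]
We have
\[
\int_\R g_{\chi,i}=\sqrt{\frac{\pi m}{\lambda_\chi}}\,\frac{\Gamma((m-1)/2)}{\Gamma(m/2)}=\sqrt{\frac{2\pi}{\lambda_\chi}}\,e^{O(r/V)}.
\]
By \eqref{BL}, the quantity to be estimated is at most
\[
\det(2\pi S)^{-1/2}\exp\Big(C\frac rV\Big(d+\sum_\chi\beta_\chi\log\frac1{\lambda_\chi}\Big)\Big).
\]
The proposition follows from \eqref{lambdasum} and $S\ge\Sigma$.
\end{proof}

In particular $X$ has a continuous density $p$. Fourier inversion, applied to $e^{\ip tx}p(x)$, gives
\begin{equation}\label{inversion}
p(x)=\frac1{(2\pi)^d}\int_\cH M(t+iu)e^{-\ip{t+iu}x}\,du\qquad(x,t\in\cH).
\end{equation}
If $\nabla K(t)=x$, then $M(t)e^{-\ip tx}=e^{-F(x)}$. Thus Proposition~\ref{integral} proves the upper bound in Theorem~\ref{local}.

\section{A lower bound for the density function}\label{lower}

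We reveal the variables $\zeta_\gamma$ in order of height and steer their sum towards $x$. Each character carries a target for the sum of its unrevealed terms, and each new variable is tilted towards the target of its character. Its deviation from its mean is then shared among the targets of all the characters.

List the positive ordinates for all nonprincipal characters as $\gamma_1<\gamma_2<\cdots$, and put $\gamma_0=0$. Let $\chi_n$ be the character to which $\gamma_n$ belongs. A subscript $n$ denotes evaluation at $\gamma_n$; thus $\alpha_n=\alpha_{\gamma_n}$, $S_n=S(\gamma_n)$, $F_{\chi,n}=F_{\chi,\gamma_n}$, and so on. Put $T_n=\gamma_n+1$ and $A_n=\alpha_nv_{\chi_n}$, so that
\[
\Sigma_{n-1}=\Sigma_n+A_nA_n\tp,\qquad S_{n-1}\ge S_n+A_nA_n\tp.
\]

\begin{definition}
For $n\ge1$, define the $2\times2$ matrix $P_{\chi,n}=\beta_{\chi,n}v_\chi\tp S_n^{-1}A_n$, and put $s_{\chi,n}=\tr(P_{\chi,n}P_{\chi,n}\tp)$. Note that $\sum_\chi v_\chi P_{\chi,n}=A_n$.
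\end{definition}

\begin{lemma}\label{shares}
For all $N\ge1$, all $Y\ge1$, and all $\chi$,
\begin{align}
\sum_{n\le N}\sum_\chi\frac{s_{\chi,n}}{\beta_{\chi,n}}&\le\log\frac{\det\Sigma}{\det\Sigma_N}+O\Big(\frac{r^2}V\Big),\label{total}\\
\sum_{Y\le T_n<2Y}\frac{s_{\chi,n}}{\beta_{\chi,n}^2}&\ll\frac{rY}{\phi(q)\log qY}.\label{dyadic}
\end{align}
\end{lemma}

\begin{proof}
The inner sum in \eqref{total} equals $\tau_n=\tr(A_n\tp S_n^{-1}A_n)$, and $\tau_n\ll r/(VT_n)$ by Lemma~\ref{cov}. In particular $\tau_n\le1$, and $\sum_n\tau_n^2\ll r^2/V$ by \eqref{zeros}. Since $S_n\ge\Sigma_n$,
\[
\tau_n-\tau_n^2\le\log\det(1+A_n\tp S_n^{-1}A_n)\le\log\det(1+A_n\tp\Sigma_n^{-1}A_n)=\log\frac{\det\Sigma_{n-1}}{\det\Sigma_n},
\]
which proves \eqref{total}. Next,
\begin{align*}
S_n^{-1}-S_{n-1}^{-1}&\ge S_n^{-1}-(S_n+A_nA_n\tp)^{-1}\\
&=S_n^{-1}A_n(1+A_n\tp S_n^{-1}A_n)^{-1}A_n\tp S_n^{-1}\ge\tfrac12S_n^{-1}A_nA_n\tp S_n^{-1}.
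\end{align*}
Therefore $s_{\chi,n}/\beta_{\chi,n}^2\le2\tr\big(v_\chi\tp(S_n^{-1}-S_{n-1}^{-1})v_\chi\big)$. These upper bounds telescope, and \eqref{dyadic} follows from \eqref{orth} and Lemma~\ref{cov}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{local}]
Fix $x\in\cH$ and $N\ge1$. By the case of equality in \eqref{infconv}, we may choose $y_{\chi,0}$ with $\sum_\chi v_\chi y_{\chi,0}=x$ and $\sum_\chi F_\chi(y_{\chi,0})=F(x)$.

We construct a new law for $\zeta_1,\dots,\zeta_N$ recursively, and denote its expectation by $\E'$. Suppose that the $y_{\chi,n-1}$ have been determined by $\zeta_1,\dots,\zeta_{n-1}$. Let $w$ solve $\nabla K_{\chi_n,n-1}(w)=y_{\chi_n,n-1}$, put $w_n=\alpha_nw$, and give $\zeta_n$ the conditional law $\nu_{w_n}$. Then $\xi_n=\zeta_n-\nabla\psi(w_n)$ has conditional mean $0$ and conditional covariance at most $1$, and $|\xi_n|^2\le8$. Set
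\[
y'_{\chi,n}=\begin{cases}y_{\chi,n-1}-\alpha_n\nabla\psi(w_n),&\text{if }\chi=\chi_n,\\ y_{\chi,n-1},&\text{otherwise},\end{cases}
\qquad y_{\chi,n}=y'_{\chi,n}-P_{\chi,n}\xi_n.
\]
All these quantities are continuous functions on a compact torus, so they are bounded. By induction,
\begin{equation}\label{remaining}
\sum_\chi v_\chi y_{\chi,N}=x_N:=x-\sum_{n\le N}A_n\zeta_n.
\end{equation}
For $\chi=\chi_n$ we have $y'_{\chi,n}=\nabla K_{\chi,n}(w)$, and so $F_{\chi,n-1}(y_{\chi,n-1})=h(w_n)+F_{\chi,n}(y'_{\chi,n})$ by \eqref{legendre}. For the other characters, $F_{\chi,n-1}=F_{\chi,n}$. Consequently the numbers
\[
U_{\chi,n}=\E'\Big(F_{\chi,n}(y_{\chi,n})+\sum_{k\le n,\ \chi_k=\chi}h(w_k)\Big)
\]
satisfy $\E'F_{\chi,n}(y'_{\chi,n})\le U_{\chi,n-1}$ and
\begin{equation}\label{increment}
U_{\chi,n}-U_{\chi,n-1}=\E'\big(F_{\chi,n}(y'_{\chi,n}-P_{\chi,n}\xi_n)-F_{\chi,n}(y'_{\chi,n})\big).
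\end{equation}

We estimate this increment by Lemma~\ref{char}(b) with $T=\gamma_n$. If $\chi\in\cE$ and $\gamma_n<q$, we take $R+1=q^{1/10}T_n$, so that $b_\chi(R)\asymp q^{-1/10}\beta_{\chi,n}$. Otherwise we take $R=\gamma_n$, so that $b_\chi(R)=\beta_{\chi,n}$. In both cases $T_n\beta_{\chi,n}\asymp\ell_\chi(R)\ll\log qT_n$. Put
\[
\sigma_{\chi,n}=\frac{s_{\chi,n}}{2b_\chi(R)},\qquad \theta_{\chi,n}=\frac{s_{\chi,n}}{\ell_\chi(R)^2}.
\]
From \eqref{dyadic} we get
\begin{equation}\label{blocks}
\sum_{Y\le T_n<2Y}\theta_{\chi,n}\ll\frac r{VY},\qquad \sum_{Y\le T_n<2Y}\frac{s_{\chi,n}}{\beta_{\chi,n}}\ll\frac r{\phi(q)}.
\end{equation}
Hence
\begin{equation}\label{sigmasum}
\sum_{k\le n}\sigma_{\chi,k}\le\ep_\chi+\sum_{k\le n}\frac{s_{\chi,k}}{2\beta_{\chi,k}}\ll\ep_\chi+\frac r{\phi(q)}\log2T_n,
\end{equation}
where $\ep_\chi=Cq^{1/10}r(\log q)/\phi(q)$ for $\chi\in\cE$ and $\ep_\chi=0$ otherwise. Since $\#\cE\le q^{1/5}$, and $\cE$ is empty unless $r>q^{2/3}$, we have $\sum_\chi\ep_\chi\ll r^2/V$.

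By \eqref{blocks}, $|P_{\chi,n}\xi_n|^2\le8s_{\chi,n}\ll\ell_\chi(R)^2$, so Lemma~\ref{char}(b) applies to \eqref{increment}. Its linear term has mean zero, and $\E'|P_{\chi,n}\xi_n|^2\le s_{\chi,n}$. Therefore
\begin{equation}\label{recursion}
U_{\chi,n}\le(1+C\theta_{\chi,n})(U_{\chi,n-1}+\sigma_{\chi,n}).
\end{equation}
Because $\sum_n\theta_{\chi,n}\ll1$, iteration and \eqref{sigmasum} give
\[
U_{\chi,n-1}+\sigma_{\chi,n}\ll U_{\chi,0}+\ep_\chi+\frac r{\phi(q)}\log2T_n.
\]
We use this bound in the term of \eqref{recursion} that contains $\theta_{\chi,n}$, and sum over dyadic blocks by \eqref{blocks}, to obtain
\[
U_{\chi,N}\le U_{\chi,0}+\sum_{n\le N}\sigma_{\chi,n}+C\frac rV\Big(U_{\chi,0}+\ep_\chi+\frac r{\phi(q)}\Big).
\]
Summing over $\chi$ and using \eqref{sigmasum} and \eqref{total} yields
\begin{equation}\label{cost}
\sum_\chi U_{\chi,N}\le F(x)+\frac12\log\frac{\det\Sigma}{\det\Sigma_N}+C\frac rV\big(r+F(x)\big).
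\end{equation}

Let $g_N$ be the centered normal density on $\cH$ with covariance $\Sigma_N$. By \eqref{remaining} and the bound $\psi(w)\le\frac12|w|^2$, every $t\in\cH$ satisfies
\[
\ip t{x_N}-\tfrac12\ip t{\Sigma_Nt}\le\sum_\chi\big(\ip{\hat t(\chi)}{y_{\chi,N}}-K_{\chi,N}(\hat t(\chi))\big)\le\sum_\chi F_{\chi,N}(y_{\chi,N}).
\]
The supremum of the left-hand side is $\frac12\ip{x_N}{\Sigma_N^{-1}x_N}$. The new law has density $\prod_{n\le N}e^{\ip{w_n}{\zeta_n}-\psi(w_n)}$ with respect to the original one. By Jensen's inequality and \eqref{cost},
\begin{align*}
\log\E g_N(x_N)&\ge\E'\Big(\log g_N(x_N)-\sum_{n\le N}h(w_n)\Big)\\
&\ge-\tfrac12\log\det(2\pi\Sigma_N)-\sum_\chi U_{\chi,N}\ge\log\omega-F(x)-C\frac rV\big(r+F(x)\big).
\end{align*}
Finally,
\[
\E g_N(x_N)=\frac1{(2\pi)^d}\int_\cH e^{-i\ip ux-\ip u{\Sigma_Nu}/2}\prod_{n\le N}\Phi_0(A_n\tp u)\,du.
\]
A fixed finite product that contains enough zeros of each character is integrable, by Lemma~\ref{circle}(a) and \eqref{orth}. Since $\Sigma_N\to0$, dominated convergence shows that $\E g_N(x_N)\to p(x)$ as $N\to\infty$.
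\end{proof}

\section{Proof of the main theorem}\label{mainproof}

We first compare the functions $F$ and $Q$.

\begin{lemma}\label{FQ}
Let $x\in\cH$ and $t=\Sigma^{-1}x$. Then:
\begin{enumerate}
\item[(a)] $F(x)-Q(x)\ge c\sum_\chi b_\chi|\hat t(\chi)|^4/(1+|\hat t(\chi)|^2)$;
\item[(b)] $F(x)\le Q(x)+CrQ(x)^2/V'$ if $Q(x)\le V'/r$;
\item[(c)] $Q(\mu)\le F(-\mu)\le F(-2\mu)\ll r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $F(x)\ge\ip tx-K(t)=Q(x)+\frac12\ip t{\Sigma t}-K(t)$. Apply Lemma~\ref{circle}(d) to each zero and keep those with $\gamma\le C_1$. Each $\chi$ has $\asymp b_\chi$ such zeros, which proves (a).

For (b), note that $x=\sum_\chi v_\chi(b_\chi\hat t(\chi))$, and that $|\hat t(\chi)|^2\le r|t|^2\ll rQ(x)/V'\le1$. Lemma~\ref{char}(b) with $y=0$ and $R=T=0$ gives
\[
F_\chi(b_\chi\hat t(\chi))\le\tfrac12b_\chi|\hat t(\chi)|^2\big(1+CrQ(x)/V'\big).
\]
Now use \eqref{infconv} and $\sum_\chi b_\chi|\hat t(\chi)|^2=2Q(x)$.

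The first two inequalities in (c) follow from (a) and convexity. For the last, recall that $c_q(a)$ is the sum of $\chi(a)$ over the real nonprincipal characters, of which there are $O_\ep(q^\ep)$. If $r\le q^{2/3}$, then $Q(2\mu)\le1$ and (b) applies. Otherwise we write $-2\mu=\sum_{\chi\text{ real}}v_\chi(2)$ and use \eqref{infconv}, noting that $F_\chi(2)\ll1$ by Lemma~\ref{char}(b).
\end{proof}

The invariance of $\cC$ under dilations lets us absorb the error term in Theorem~\ref{local}.

\begin{lemma}\label{dilation}
Let $\Psi(x)$ be either $F(x-\mu)$ or $Q(x-\mu)$, and put $Z(s)=\int_\cC e^{-s\Psi(x)}\,dx$. Then $Z(s)=Z(1)e^{O(r|s-1|)}$ for $\frac12\le s\le2$.
\end{lemma}

\begin{proof}
Let $\frac12\le s_1\le s_2\le2$ and $\lambda=s_1/s_2$. By convexity, $s_2\Psi(\lambda x)\le s_1\Psi(x)+(s_2-s_1)\Psi(0)$. Replacing $x$ by $\lambda x$ in $Z(s_2)$ gives
\[
Z(s_1)\ge Z(s_2)\ge\lambda^de^{-(s_2-s_1)\Psi(0)}Z(s_1),
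\]
and $\Psi(0)\ll r$ by Lemma~\ref{FQ}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\Psi(x)=F(x-\mu)$. By \eqref{model} and Theorem~\ref{local},
\[
\omega e^{-Cr^2/V}Z(1+Cr/V)\le\delta\le\omega e^{Cr^2/V}Z(1-Cr/V).
\]
Since $r/V\le1/\log q$, the formula follows from Lemma~\ref{dilation}.

For the last assertion, apply Jensen's inequality to the convex function $z^2/(1+z)$ in Lemma~\ref{FQ}(a). As $\sum_\chi b_\chi\ll V$, we find that
\[
F-Q\ge\frac{cQ^2}{V+Q}\ge\ep\Big(Q-\frac d8\Big)
\]
for some $\ep\asymp r/V$ with $\ep\le1$. The sum of $\dS$ over the $r!$ orderings of the residues is therefore
\[
\omega\int_\cH e^{-F(x)}\,dx\le e^{\ep d/8}(1+\ep)^{-d/2}\le e^{-\ep d/8}.
\]
The corresponding sum of $\delta$ equals $1$, so some ordering has $\delta\ge\dS e^{\ep d/8}$.
\end{proof}

\section{Comparison with normal probabilities}\label{comparison}

Let $\Pr_\cC$ and $\E_\cC$ refer to the probability density $\omega e^{-Q(x-\mu)}/\dN$ on $\cC$. Under this measure we abbreviate $Q(x-\mu)$ and $F(x-\mu)$ to $Q$ and $F$. Theorem~\ref{main} then reads
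\begin{equation}\label{ratio}
\delta/\dN=e^{O(r^2/V)}\,\E_\cC e^{-(F-Q)},
\end{equation}
and Lemma~\ref{dilation} with $s=\frac12$ gives
\begin{equation}\label{moments}
\E_\cC e^{Q/2}\le e^{Cr},\qquad\text{whence}\qquad \E_\cC Q^k\ll_kr^k.
\end{equation}
By symmetry, the part of $\cC$ with $|x|\le\varrho\sqrt r$ has volume $\varrho^de^{O(r)}/r!$. Lemmas~\ref{cov} and~\ref{FQ}(c) give $c|x|^2/V-Cr\le Q(x-\mu)\le C|x|^2/V'+Cr$, and so
\begin{equation}\label{size}
(V'/V)^{d/2}e^{-Cr}\le r!\,\dN\le e^{Cr}.
\end{equation}

The races that are furthest from normal come from a test function whose Fourier transform is concentrated on few characters.

\begin{lemma}\label{test}
If $10\le r\le\phi(q)$, then there are distinct reduced residues $a_1,\dots,a_r$ and a vector $f\in\cH$ with $|f_j|\le1$ such that
\[
\sum_\chi|\hat f(\chi)|^{4/3}\le2\phi(q)r^{1/3}\qquad\text{and}\qquad\int_\cC e^{-s\ip fx}\,dx\le\frac{e^{Cr}}{s^d\,r!}\quad(s>0).
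\]
\end{lemma}

\begin{proof}
Let $H$ be a subgroup of the reduced residues that is maximal subject to $\#H\le r/5$, and choose a reduced residue $g_1\notin H$. By maximality, the order of $g_1$ modulo $H$ exceeds $m=\lfloor r/(5\#H)\rfloor$. Hence $B=\bigcup_{0\le i<m}g_1^iH$ satisfies $r/10\le\#B\le r/5$. The set $D=BB^{-1}$ has $\#D\le2\#B$ and $\#(DD^{-1})\le4\#B<\phi(q)$, so some translate $g_2D$ is disjoint from $D$. Define
\[
f_0(a)=\frac{\#(B\cap aB)}{\#B},\qquad f(a)=f_0(a)-f_0(ag_2^{-1}).
\]
The function $f_0$ is supported on $D$, takes values in $[0,1]$, and has sum $\#B$. Its Fourier coefficients $|\sum_{b\in B}\chi(b)|^2/\#B$ are nonnegative, and their sum over all characters is $\phi(q)$.

Take any $r$ reduced residues that include $D\cup g_2D$, ordered so that $f_j=f(a_j)$ is nonincreasing. Then $\sum_\chi|\hat f(\chi)|\le2\phi(q)$ and $|\hat f(\chi)|\le r$, which gives the first assertion. The partial sums $f_1+\cdots+f_j$ are concave in $j$, vanish at $j=0$ and $j=r$, and have maximum $\#B\ge r/10$. They are therefore at least $j(r-j)/10r$. In the coordinates $x_j-x_{j+1}$, Lebesgue measure on $\cH$ has density $r^{-1/2}$, and summation by parts gives
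\[
\int_\cC e^{-s\ip fx}\,dx=\frac1{\sqrt r}\prod_{j=1}^d\frac1{s(f_1+\cdots+f_j)}\le\frac{(10r)^d}{s^d(d!)^2}.
\]
Stirling's formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
The upper bound follows from \eqref{ratio}, since $F\ge Q$.

For the lower bound, suppose first that $r\le c\sqrt V$ with $c$ small, so that $V'=V$. By \eqref{moments}, $\Pr_\cC(Q>V/r)\le Cr^2/V\le\frac12$. On the complementary event we apply Lemma~\ref{FQ}(b) and Jensen's inequality, and find that
\[
\E_\cC e^{-(F-Q)}\ge\Big(1-\frac{Cr^2}V\Big)\exp\Big({-}\frac{Cr}V\E_\cC Q^2\Big)\ge e^{-O(r^3/V)},
\]
as required. Suppose instead that $r>c\sqrt V$. If $|x|\le c'V'/\sqrt r$ with $c'$ small, then $Q(2x)\le V'/r$, and Lemma~\ref{FQ} gives $F(x-\mu)\le\frac12F(2x)+\frac12F(-2\mu)\ll r$. Integrating over these $x$ and using Theorem~\ref{main} yields
\[
r!\,\delta\ge e^{-Cr}\Big(\frac{V'}{r\sqrt V}\Big)^d.
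\]
Together with \eqref{size} this gives the lower bound, because $V/V'\le(1+r^2/V)^{1/4}$.

For the second assertion we take the race from Lemma~\ref{test}. Note that $\ip f\mu\ll rq^{1/10}$. Let $C_2$ be a large constant, and suppose first that $r>C_2\sqrt V$. We have $\psi(w)\le\min\{\frac12|w|^2,\sqrt2|w|\}\ll|w|^{4/3}$ and $\sum_\gamma\alpha_\gamma^{4/3}\ll\log q$. With $s=r^{1/2}V^{-3/4}$, it follows that $K(sf)\ll s^{4/3}Vr^{1/3}=r$. Hence $F(x-\mu)\ge s\ip fx-Cr$, and Theorem~\ref{main} and Lemma~\ref{test} give $r!\,\delta\le e^{Cr}(r^2/V)^{-d/4}$. By \eqref{size},
\[
\delta/\dN\le e^{Cr}(r^2/V)^{-d/8},
\]
which suffices if $C_2$ is large enough. We fix such a $C_2$.

Now suppose that $r_0\le r\le C_2\sqrt V$, so that $V'=V$. Lemma~\ref{test} with $s=1/(2\ep\sqrt V)$, together with \eqref{size}, gives
\[
\Pr\nolimits_\cC\big(\ip fx\le2\ep r\sqrt V\big)\le\frac{\omega e^r}\dN\int_\cC e^{-s\ip fx}\,dx\le e^{Cr}\ep^d\le e^{-r}
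\]
for a small absolute constant $\ep$. Outside this event, $t=\Sigma^{-1}(x-\mu)$ satisfies
\[
\ep r\sqrt V\le\ip f{\Sigma t}\le\sum_\chi b_\chi|\hat f(\chi)||\hat t(\chi)|.
\]
Multiply by $s'=\eta r^2V^{-3/2}$, where $0<\eta\le C_2^{-3}$, so that $s'|\hat f(\chi)|\le1$. For $0\le a\le1$ and $z\ge0$ we have $az\le a^{4/3}+2z^4/(1+z^2)$, as one sees by separating the cases $z\le a^{1/3}$ and $z>a^{1/3}$. Lemmas~\ref{FQ}(a) and~\ref{test} therefore give
\[
\ep\eta\frac{r^3}V\le C\eta^{4/3}\frac{r^3}V+C(F-Q).
\]
Taking $\eta$ small, we conclude that $F-Q\ge y$ outside an event of probability at most $e^{-r}$, for some $y\asymp r^3/V$ with $y\le r$. Thus
\[
\E_\cC e^{-(F-Q)}\le e^{-y}+e^{-r}(1-e^{-y})\le e^{-y/2}.
\]
By \eqref{ratio}, $\log(\delta/\dN)\le-cr^3/V+Cr^2/V$, which proves the assertion if $r_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
Part (a) is immediate from Theorem~\ref{normal}. The same theorem and \eqref{size} give $|\delta-\dN|\le e^{Cr}r^3/(r!\,V)\ll1/V$. For fixed $r\ge r_0$ we have $\dN\gg_r1$ by \eqref{size}, so the races constructed above satisfy $\dN-\delta\gg_r1/V$.
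\end{proof}

\section{The asymptotic series and special three-way races}\label{seriesproof}

\begin{proof}[Proof of Theorem~\ref{series}]
In this range $\cE=\emptyset$ and $\Sigma\asymp V$. For $z=t+iu$, write $\|z\|^2=\ip t{\Sigma t}+\ip u{\Sigma u}$. The polynomial $|\hat t(\chi)|^2$ extends to $\hat z(\chi)\hat z(\overline\chi)$, whose modulus is at most $|\hat t(\chi)|^2+|\hat u(\chi)|^2\ll(r/V)\|z\|^2$. The Taylor coefficients of $\log I_0$ grow at most exponentially, so for some constant $C_3$,
\[
|K^{(m)}(z)|\le(C_3r/V)^{m-1}\|z\|^{2m}\qquad(m\ge2).
\]
Put $\eta(z)=2C_3(r/V)(1+\|z\|^4)$. Then $\sum_{m\ge2}|s^{m-1}K^{(m)}(z)|\le1$ for $|s|\le1/\eta(z)$, and Cauchy's inequality gives $|W_k(z)|\le e\,\eta(z)^k$. Moreover, $M_1(z):=M(z)e^{-\ip z{\Sigma z}/2}$ equals $\sum_kW_k(z)$ when $\eta(z)\le\frac12$. Hence, for all $z$,
\begin{equation}\label{remainder}
M_1(z)-\sum_{k\le J}W_k(z)\ll_J\eta(z)^{J+1}+|M_1(z)|\,\mathbf 1_{\eta(z)>1/2}.
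\end{equation}

Apply \eqref{inversion} at the point $x-\mu$ with $t=\Sigma^{-1}(x-\mu)$. For this choice,
\[
\tfrac12\ip z{\Sigma z}-\ip z{x-\mu}=-Q(x-\mu)-\tfrac12\|u\|^2.
\]
The same inversion formula holds for the normal density, with $e^{\ip z{\Sigma z}/2}$ in place of $M(z)$. For fixed $t$, applying $W_k(\nabla)$ in the variable $\mu$ multiplies its integrand by $W_k(z)$. Integration over $x\in\cC$ therefore gives
\[
\delta=\dN\,\E M_1(z),\qquad \big(W_k(\nabla)G\big)(\mu)=\dN\,\E W_k(z),
\]
where $x$ has law $\Pr_\cC$ and $u$ is an independent centered normal vector with covariance $\Sigma^{-1}$. Here $\|t\|^2=2Q$, so \eqref{moments} gives $\E\eta(z)^k\ll_k(r^3/V)^k$. This bounds the individual terms, and also the contribution of the first term on the right of \eqref{remainder}.

If $\eta(z)>\frac12$, then $\|t\|^2>B$ or $\|u\|^2>B$, where $B=c\sqrt{V/r}$. Since $K(t)\le\frac12\|t\|^2$,
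\[
|M_1(z)|\le e^{\|u\|^2/2}|M(z)|/M(t).
\]
We have $F(\nabla K(t))\le\frac12\|t\|^2=Q$ by \eqref{legendre}, \eqref{infconv}, and Lemma~\ref{circle}(c). So by Proposition~\ref{integral}, the mean of $|M_1(z)|$ over $u$ is at most $\exp(Cr(r+Q)/V)\ll e^{Q/4}$. By \eqref{moments}, the event $\|t\|^2>B$ therefore contributes at most $e^{Cr-B/8}$.

If $\|t\|^2\le B$, then $\lambda_\chi\gg1$ in \eqref{product}. Put $m=V/r$. Since $|\hat u(\chi)|^2\ll\|u\|^2/m$ and $x^{-1}\log(1+x)$ is decreasing, \eqref{product} gives $|M(z)|/M(t)\le(1+\|u\|^2/m)^{-2cm}$. Hence the event $\|t\|^2\le B<\|u\|^2$ contributes at most
\[
\Big(1+\frac Bm\Big)^{-cm}\int_{\R^d}\Big(1+\frac{|u|^2}m\Big)^{-cm}\frac{du}{(2\pi)^{d/2}}
=\Big(1+\frac Bm\Big)^{-cm}\Big(\frac m2\Big)^{d/2}\frac{\Gamma(cm-d/2)}{\Gamma(cm)}.
\]
This is at most $e^{Cr-c'B}$, because $B\le m$ and $m/r\ge V^{1/3}$.

If $r^3/V$ is less than a small absolute constant, then $B/r$ is large, and both contributions are $\ll e^{-cB}\ll_J(r/V)^{J+1}$. Otherwise $r^3\asymp V$, and the theorem follows from Theorem~\ref{normal} and the bounds for the individual terms.
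\end{proof}

For the three-way races of Lin and Martin we need one arithmetic estimate.

\begin{lemma}\label{arith}
If $a_1^2\equiv a_2^2\equiv a_3^2\pmod q$, then for $t\in\cH$,
\begin{equation}\label{diagonal}
\ip t{\Sigma t}=\frac14\sum_{i=1}^3V_it_i^2,\qquad W_1(t)=-4\sum_{i=1}^3\Omega_it_i^4.
\end{equation}
Moreover $V_1\asymp V$, $V_i=V_1+O(\phi(q))$, and $\Omega_i=V_1/16+O(\phi(q))$.
\end{lemma}

\begin{proof}
The values $\chi(a_1),\chi(a_2),\chi(a_3)$ agree up to sign. Hence $|\hat t(\chi)|=2|t_i|$ for $\chi\in H_i$, and $\hat t(\chi)=0$ for all remaining $\chi$. This gives \eqref{diagonal}, which expresses the independence discovered in \cite{LM}. Lamzouri \cite[Corollary 5.4]{La1} showed on GRH that
\[
\sum_\chi\sum_\gamma\frac{\chi(ab^{-1})+\chi(ba^{-1})}{\frac14+\gamma^2}\ll\phi(q)
\]
for distinct reduced residues $a,b$. Taking $t$ in \eqref{diagonal} to be a difference of two coordinate vectors, we deduce that $V_i+V_j=8\sum_\chi b_\chi+O(\phi(q))$ for $i\ne j$. Since $\Sigma\asymp V$, the assertions about the $V_i$ follow.

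For $\rho=\frac12+i\gamma$ we have $|\rho|^{-4}=2|\rho|^{-2}+2\Re(1-\rho)^{-2}$. Let $\chi^*$ be the primitive character inducing $\chi$. By the Hadamard product, the sum of $(1-\rho)^{-2}$ over all nontrivial zeros of $L(s,\chi^*)$ is $-(L'/L)'(1,\chi^*)+O(1)$. As $H_i$ is closed under conjugation,
\[
\Omega_i-\frac{V_i}{16}\ll\phi(q)+\sum_\chi\bigg|\Big(\frac{L'}L\Big)'(1,\chi^*)\bigg|\ll\phi(q)+\sum_\chi\bigg|\sum_{n<q}\frac{\chi^*(n)\Lambda(n)\log n}n\bigg|.
\]
The last step uses partial summation and the GRH bound $\sum_{n\le x}\chi^*(n)\Lambda(n)\ll x^{1/2}\log^2qx$. For each prime $p\mid q$, at most $\phi(q)/(p-1)$ characters have $p\nmid q^*$. Replacing $\chi^*$ by $\chi$ therefore costs $\ll\phi(q)\sum_p(\log p)^2/p^2\ll\phi(q)$. The resulting sum is $\ll\phi(q)$ by the Cauchy--Schwarz inequality and orthogonality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
By \eqref{diagonal}, $G(m)=\Pr(Y_1+m_1>Y_2+m_2>Y_3+m_3)$, where the $Y_i$ are independent centered normal variables with variances $V_i/4$. We regard this as a smooth function of $m\in\R^3$ and of $V_1,V_2,V_3$. At $m=0$ it equals $\Theta(V_1,V_2,V_3)$, by the classical orthant formula \cite[Lemma 8.1]{LM}. The heat equation gives $\partial^2G/\partial m_i^2=8\,\partial G/\partial V_i$, so Theorem~\ref{series} with $J=1$ becomes
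\begin{equation}\label{twoterms}
\delta=G(\mu)-256\sum_{i=1}^3\Omega_i\frac{\partial^2G}{\partial V_i^2}(\mu)+O(V^{-2}).
\end{equation}
If the $a_i$ are all squares or all nonsquares, then $\mu=0$, and this is the second assertion.

In general, $G$ is unchanged when $m$ is multiplied by $\lambda>0$ and each $V_i$ by $\lambda^2$. Since $|\mu|\ll q^{1/10}$, Lemma~\ref{arith} shows that
\[
\Omega_i\frac{\partial^2G}{\partial V_i^2}(\mu)=\frac1{16V_1}\bigg(\frac{\partial^2\Theta}{\partial V_i^2}(1,1,1)+O\Big(\frac1{\log q}\Big)\bigg).
\]
The six functions obtained by permuting the arguments of $\Theta$ add up to $1$, and they have the same Laplacian at $(1,1,1)$. That Laplacian is therefore zero. Hence the sum in \eqref{twoterms} is $O(1/(V\log q))$, which proves the first assertion.
\end{proof}

\section{Discussion}\label{discussion}

Our results show how far the recommendation of Lin and Martin can be followed. In absolute terms, the normal ordering probability approximates every density to within $O(1/\phi(q)\log q)$. In relative terms, it is reliable for all races precisely when $r=o(V^{1/3})$. The obstruction is multiplicative structure. In the races of Lemma~\ref{test}, the prescribed ordering forces a small set of characters to make unusually large contributions, and these are less likely than a normal law predicts. The function $F$ accounts for this effect.

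Theorem~\ref{main} gives $\delta\sim\dS$ when $r=o(V^{1/2})$, and its last assertion shows that this range cannot be extended for the main term $\dS$. For larger $r$, up to the race among all $\phi(q)$ classes, it determines $\log\delta$ to within $O(r/\log q)$, so that $\delta^{1/r}\sim(\dS)^{1/r}$ uniformly. We do not obtain a formula with relative error $o(1)$ in that range.

\end{document}
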